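\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Regular Dilation]{A Short Proof of Regular Dilation on Graph Products of $\mathbb{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that three properties of a representation of a graph product of $\mathbb{N}$ are equivalent: being $\ast$-regular, having a minimal isometric Nica-covariant dilation, and satisfying a Brehmer-type condition. We show that one step of the Sz.-Nagy dilation of a single generator can be carried out on the whole representation without losing the Brehmer-type condition. Repeating this step produces the dilation. The proof needs no normal forms or least common multiples in the semigroup, and no earlier dilation theorem.
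\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy's theorem dilates one contraction to an isometry, and Ando's theorem \cite{Ando} dilates two commuting contractions to commuting isometries. For three contractions the corresponding statement is false \cite{Parrott}, so a dilation theorem in several variables needs a further hypothesis. Two classical hypotheses are Brehmer's inequalities for commuting contractions \cite{Brehmer}, and the row contraction inequality of Frazho, Bunce and Popescu \cite{Frazho,Bunce,Popescu} for contractions with no relations.

Li \cite{Li2017} found a common generalization, in which a graph prescribes the pairs that commute. He proved that a family of inequalities, formed from the cliques of the graph, characterizes both $\ast$-regularity and the existence of a minimal isometric Nica-covariant dilation. His proof uses normal forms of words to reduce the positivity of a kernel to that of a matrix indexed by cliques, and then factors this matrix. Naimark's theorem gives a dilation, which a separate argument shows to be Nica-covariant.

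The simplest proof we know of in the literature comes from Li's later work on right LCM semigroups \cite{Li2019}. There one assumes an inequality for every finite subset of the semigroup, deduces that the kernel is positive, applies Naimark's theorem, and checks Nica-covariance by calculating with least common multiples. A further induction reduces arbitrary finite subsets to sets of generators. Afsar, Larsen and Neshveyev \cite[Theorem 9.1]{ALN} prove a parallel reduction for traces. Two related approaches go through completely positive maps: the Stinespring-type theorem of Laca and Li \cite{LacaLi}, and, for finite graphs, the Poisson transform of \cite{Li2025}, whose construction makes use of the reduction to generators.

In this paper we build the dilation directly from the generators. We enlarge the space so that one chosen generator satisfies its Nica-covariance relations on the old space, and we show that the clique inequalities survive (Lemma \ref{lm.step}). The step can therefore be repeated, and the union of the resulting spaces carries the dilation. This one lemma replaces the reduction to generators, the matrix factorization, Naimark's theorem and the covariance calculation. Positivity of the kernel comes afterwards, because the kernel turns out to be a Gram matrix. We obtain the full main theorem of \cite{Li2017}, including infinite graphs. We do not treat general right LCM semigroups.

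Several ingredients are borrowed. Extending repeatedly within a class of operators is the method of Agler \cite{Agler} and of Dritschel and McCullough \cite{DM}; Li \cite{Li2020} also iterates one-step dilations, for semigroup dynamical systems. Letting the other operators act on the defect space of a given one is familiar from the model theory of commuting tuples \cite{CV,Timotin}. Our contribution is the observation that this can be done on an arbitrary graph while keeping all of the clique inequalities.

\section{Background}

Let $\Gamma$ be a simple graph on a countable vertex set $\Lambda$. We write $i\sim j$ when $i$ and $j$ are adjacent, which forces $i\neq j$, and we put $N_v=\{j:j\sim v\}$. A \emph{clique} is a finite, possibly empty, set of pairwise adjacent vertices.

The \emph{graph product} $P_\Gamma$ is the monoid with identity $e$, generators $e_i$ ($i\in\Lambda$), and relations $e_ie_j=e_je_i$ for $i\sim j$. Thus two words give the same element exactly when they differ by a sequence of \emph{shuffles}, each exchanging consecutive letters $e_i,e_j$ with $i\sim j$. A vertex $i$ is \emph{initial} for $p$ if $p\in e_iP_\Gamma$. Equivalently, a word for $p$ contains an $e_i$ preceded only by letters from $N_i$; shuffles do not affect this property.

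A \emph{representation} is a unital homomorphism $T:P_\Gamma\to\bh{H}$, that is, a family of operators $T_i=T(e_i)$ commuting along the edges of $\Gamma$. For a clique $U$, let $e_U=\prod_{i\in U}e_i$ and $T_U=T(e_U)$.

Let $V$ be a representation on $\cK\supseteq\cH$. It is a \emph{dilation} of $T$ if $P_\cH V(p)|_\cH=T(p)$ for all $p$, and it is \emph{minimal} if the spaces $V(p)\cH$ have dense span in $\cK$. It is a \emph{co-extension} of $T$ if $V_i^*h=T_i^*h$ for all $i$ and all $h\in\cH$. Every co-extension is a dilation. Conversely, a minimal dilation is a co-extension: the identity $P_\cH V_iV(p)h=T_iP_\cH V(p)h$ gives $P_\cH V_i=T_iP_\cH$, and we take adjoints.

\begin{definition}
A representation $V$ is \emph{isometric Nica-covariant} if, for all $v,j\in\Lambda$,
\begin{equation}\label{eq.nica}
V_j^*V_v=\begin{cases} I, & j=v,\\ V_vV_j^*, & j\sim v,\\ 0, & \text{otherwise.}\end{cases}
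\end{equation}
\end{definition}

This is the form of Nica's condition \cite{Nica} that is used in \cite{Li2017}; it comes from \cite[Theorem 24]{CrispLaca}.

\begin{definition}[Li \cite{Li2017}]\label{df.regular}
A representation $T$ is \emph{$\ast$-regular} if there is a kernel $K:P_\Gamma\times P_\Gamma\to\bh{H}$ that obeys the rules
\begin{enumerate}
\item[(K1)] $K(e_ip,e_iq)=K(p,q)$;
\item[(K2)] if $p,q$ have no common initial vertex, then $K(p,q)=T(q)T(p)^*$ when $pq=qp$, and $K(p,q)=0$ when $pq\neq qp$;
\end{enumerate}
and is \emph{completely positive definite}, meaning that $\sum_{a,b}\langle K(p_a,p_b)h_b,h_a\rangle\geq0$ for all finite families $p_a\in P_\Gamma$ and $h_a\in\cH$.
\end{definition}

By induction on word length, at most one kernel obeys (K1) and (K2), so $K$ is the kernel that Li associates with $T$. He also shows that the two rules are consistent for every $T$. Our proof does not need this fact, and recovers it in Remark \ref{rm.consistent}.

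For a finite set $W\subseteq\Lambda$, define
\[
Z_T(W)=\sum_{\substack{U\subseteq W\\ U\text{ a clique}}}(-1)^{|U|}T_UT_U^*.
\]
The Brehmer-type condition is
\begin{equation}\label{eq.main}
Z_T(W)\geq0\quad\text{for every finite }W\subseteq\Lambda.
\end{equation}
Taking $W=\{i\}$ shows that it makes each $T_i$ a contraction. On a complete graph it is Brehmer's condition for the operators $T_i^*$, and on a graph without edges it says that the $T_i$ form a row contraction. Our goal is the following theorem.

\begin{theorem}[Li \cite{Li2017}]\label{thm.main}
For a representation $T:P_\Gamma\to\bh{H}$, these statements are equivalent:
\begin{enumerate}
\item $T$ is $\ast$-regular;
\item $T$ has a minimal isometric Nica-covariant dilation;
\item $T$ satisfies Condition \eqref{eq.main}.
\end{enumerate}
\end{theorem}

\section{Completely Positive Definite Kernels}

We begin with the two implications that involve the kernel. The first follows from one choice of test vectors, as in the commutative case \cite[Section I.9]{SF}.

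\begin{proposition}\label{prop.13}
A $\ast$-regular representation satisfies Condition \eqref{eq.main}.
\end{proposition}

\begin{proof}
Let $A,B$ be cliques. By (K1), $K(e_A,e_B)=K(e_{A\setminus B},e_{B\setminus A})$. The elements $e_{A\setminus B}$ and $e_{B\setminus A}$ have no letter in common. They commute exactly when $A\cup B$ is a clique, since shuffles cannot reverse the order of two non-adjacent vertices. Hence (K2) gives
\[
T_AK(e_A,e_B)T_B^*=\begin{cases}T_{A\cup B}T_{A\cup B}^*, & A\cup B\text{ is a clique},\\ 0, & \text{otherwise.}\end{cases}
\]
For a fixed clique $U$, we have $\sum_{A\cup B=U}(-1)^{|A|+|B|}=(-1-1+1)^{|U|}=(-1)^{|U|}$, because each vertex of $U$ lies in $A$ only, in $B$ only, or in both. Given $h\in\cH$, put $h_A=(-1)^{|A|}T_A^*h$. Summing over the cliques $A,B\subseteq W$ gives
\[
0\leq\sum_{A,B}\langle K(e_A,e_B)h_B,h_A\rangle=\langle Z_T(W)h,h\rangle.\qedhere
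\]
\end{proof}

The second implication is the usual compression argument (compare \cite[Section 3]{Li2019}), which we carry out directly from \eqref{eq.nica}.

\begin{proposition}\label{prop.21}
If $T$ has a minimal isometric Nica-covariant dilation $V$, then $T$ is $\ast$-regular, with kernel $K(p,q)=P_\cH V(p)^*V(q)|_\cH$.
\end{proposition}

\begin{proof}
We may assume $\cH\neq\{0\}$. The kernel is completely positive definite, since the sum in Definition \ref{df.regular} equals $\|\sum_aV(p_a)h_a\|^2$. It obeys (K1) because each $V_i$ is an isometry. To check (K2), let $p=e_{i_1}\cdots e_{i_m}$ and $q=e_{j_1}\cdots e_{j_n}$ have no common initial vertex.

If $i_a\sim j_b$ for all $a,b$, then $pq=qp$ and $V(p)^*V(q)=V(q)V(p)^*$. As $V$ is a co-extension of $T$, this compresses to $T(q)T(p)^*$.

Otherwise, choose $a,b$ with $i_a\not\sim j_b$ and with $a+b$ as small as possible. Put $i=i_a$ and $j=j_b$, and split the words at these letters as $p=p'e_ip''$ and $q=q'e_jq''$. By our choice, every vertex of $q'$ is adjacent to every vertex of $p'e_i$, and $j$ is adjacent to every vertex of $p'$. If $i=j$, this vertex would be initial for both $p$ and $q$. So $i\neq j$, and \eqref{eq.nica} gives
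\[
V_i^*V(p')^*V(q')V_j=V(q')V_i^*V_jV(p')^*=0.
\]
Thus $V(p)^*V(q)=0$ and $K(p,q)=0$. It also follows that $V(pq)^*V(qp)=0\neq I$, so $pq\neq qp$. This is what (K2) requires.
\end{proof}

\section{Technical Lemmas}

We need one identity for the operators $Z_T(W)$. It is the operator form of the recurrence for clique polynomials, and identities of this kind also drive the reduction in \cite[Section 4]{Li2019}.

\begin{lemma}\label{lm.rec}
For any representation $T$, any finite $W\subseteq\Lambda$ and any vertex $v\notin W$,
\[
Z_T(W)=Z_T(W\cup\{v\})+T_vZ_T(W\cap N_v)T_v^*.
\]
\end{lemma}

\begin{proof}
The cliques in $W\cup\{v\}$ that contain $v$ are the sets $U\cup\{v\}$, where $U$ is a clique in $W\cap N_v$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{lm.step}
Let $T:P_\Gamma\to\bh{H}$ satisfy Condition \eqref{eq.main}, and let $v\in\Lambda$. Then $T$ has a co-extension $S:P_\Gamma\to\bh{L}$ that satisfies Condition \eqref{eq.main}, such that $\cH+S_v\cH$ is dense in $\cL$ and, for all $h\in\cH$,
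\begin{equation}\label{eq.local}
S_j^*S_vh=\begin{cases} h, & j=v,\\ S_vS_j^*h, & j\sim v,\\ 0, & \text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $D=(I-T_vT_v^*)^{1/2}$ and $\cL=\overline{D\cH}\oplus\cH$. Define isometries $J,E:\cH\to\cL$ by
\[
Jh=(Dh,T_v^*h),\qquad Eh=(0,h).
\]
The subspace $J\cH+E\cH=D\cH\oplus\cH$ is dense in $\cL$.

For $j\neq v$, the positive operator $Z_T(\{v,j\})$ equals $D^2-T_jD^2T_j^*$ if $j\sim v$, and $D^2-T_jT_j^*$ if not. So $\|DT_j^*h\|\leq\|Dh\|$ in the first case, and $\|T_j^*h\|\leq\|Dh\|$ in the second. Therefore the formulas
\[
S_j^*(Dh,k)=\begin{cases} Jk, & j=v,\\ (DT_j^*h,T_j^*k), & j\sim v,\\ JT_j^*h, & \text{otherwise}\end{cases}
\]
are well defined and extend to contractions on $\cL$. Using $T_j^*T_v^*=T_v^*T_j^*$ for $j\sim v$, we read off
\begin{equation}\label{eq.JE}
S_v=EJ^*,\qquad S_j^*J=JT_j^*,\qquad S_j^*E=\begin{cases} J, & j=v,\\ ET_j^*, & j\sim v,\\ 0, & \text{otherwise.}\end{cases}
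\end{equation}

We first check that $S$ is a representation. Let $i\sim j$. By \eqref{eq.JE}, the products $S_i^*S_j^*$ and $S_j^*S_i^*$ agree on $J\cH$. They also agree on $E\cH$. Indeed, if one of the two vertices is $v$, say $i=v$, both products send $Eh$ to $JT_j^*h$. If $i,j\in N_v$, both send $Eh$ to $ET_i^*T_j^*h$. In the remaining case both send $Eh$ to $0$. By density, $S_i$ and $S_j$ commute.

Next we show that $Z_S(W)\geq0$ for every finite $W$. Since $S_U^*J=JT_U^*$ for each clique $U$, we have
\begin{equation}\label{eq.compress}
J^*Z_S(W)J=Z_T(W).
\end{equation}

Suppose that $v\in W$. We claim that $Z_S(W)E=0$. If a clique $U$ has a vertex outside $N_v\cup\{v\}$, then $S_U^*E=0$. The other cliques in $W$ come in pairs $U$, $U\cup\{v\}$ with $U\subseteq N_v$. Such a pair contributes
\[
(-1)^{|U|}S_U(I-S_vS_v^*)S_U^*E=(-1)^{|U|}S_U(I-EE^*)ET_U^*=0,
\]
which proves the claim. As $Z_S(W)$ is self-adjoint, the claim and \eqref{eq.compress} give
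\[
\langle Z_S(W)(Jh+Ek),Jh+Ek\rangle=\langle Z_T(W)h,h\rangle\geq0
\]
for all $h,k\in\cH$. By density, $Z_S(W)\geq0$.

Suppose that $v\notin W$. By Lemma \ref{lm.rec} for $S$, the formula $S_v=EJ^*$, and \eqref{eq.compress},
\[
Z_S(W)=Z_S(W\cup\{v\})+EZ_T(W\cap N_v)E^*.
\]
The first term is positive by the previous case, and the second by hypothesis.

Finally, identify $\cH$ with $J\cH$. The second identity in \eqref{eq.JE} then says that $S$ co-extends $T$. The first gives $S_vJ=E$, so $\cH+S_v\cH$ is dense and the third identity becomes \eqref{eq.local}.
\end{proof}

\begin{example}
All three cases appear when $\Gamma$ has vertices $1,2,3$ and the single edge $1\sim2$, and $v=1$. Define contractions $A,B$ on $\overline{D\cH}$ by $AD=DT_2^*$ and $BD=T_3^*$, with values in $\overline{D\cH}$ and $\cH$ respectively. With respect to $\cL=\overline{D\cH}\oplus\cH$,
\[
S_1^*=\begin{bmatrix}0&D\\0&T_1^*\end{bmatrix},\qquad
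S_2^*=\begin{bmatrix}A&0\\0&T_2^*\end{bmatrix},\qquad
S_3^*=\begin{bmatrix}DB&0\\T_1^*B&0\end{bmatrix}.
\]
The original space sits in $\cL$ as the range of $J$, and the second summand is its image under $S_1$.
\end{example}

\section{Proof of The Main Result}

It remains to apply Lemma \ref{lm.step} at every vertex infinitely often.

\begin{proposition}\label{prop.32}
If $T$ satisfies Condition \eqref{eq.main}, then it has a minimal isometric Nica-covariant dilation.
\end{proposition}

\begin{proof}
We may assume $\Lambda\neq\emptyset$. Choose a sequence $v_1,v_2,\dots$ in which each vertex occurs infinitely often. Start with $T^{(0)}=T$ on $\cH_0=\cH$, and obtain $T^{(n)}$ on $\cH_n\supseteq\cH_{n-1}$ by applying Lemma \ref{lm.step} to $T^{(n-1)}$ and $v_n$. Let $\cK$ be the completion of $\bigcup_n\cH_n$.

For each $j$, the contractions $(T_j^{(n)})^*$ extend one another, and so define a contraction $V_j^*$ on $\cK$. These operators commute along the edges of $\Gamma$. Hence the $V_j$ form a representation $V$ that co-extends every $T^{(n)}$.

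Fix a vertex $v$ and an index $n$ with $v_n=v$. For $h\in\cH_{n-1}$, the vector $P_{\cH_n}V_vh=T_v^{(n)}h$ has norm $\|h\|$ by \eqref{eq.local}. Since $V_v$ is a contraction, it follows that
\[
V_vh=T_v^{(n)}h\qquad(h\in\cH_{n-1}).
\]
Each $V_j^*$ agrees with $(T_j^{(n)})^*$ on $\cH_n$ and leaves $\cH_{n-1}$ invariant. So \eqref{eq.local} says that the relations \eqref{eq.nica}, for this $v$ and all $j$, hold on $\cH_{n-1}$. As $n$ can be arbitrarily large, they hold on $\cK$.

Lastly, $\cH_{n-1}+V_{v_n}\cH_{n-1}$ is dense in $\cH_n$ for each $n$. By induction, every $\cH_n$ lies in the closed span of the spaces $V(p)\cH$, so $V$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Propositions \ref{prop.13}, \ref{prop.32} and \ref{prop.21} give $(1)\Rightarrow(3)$, $(3)\Rightarrow(2)$ and $(2)\Rightarrow(1)$ respectively.
\end{proof}

By Proposition \ref{prop.21}, the dilation we have built is a minimal Naimark dilation of $K$, so it is the $\ast$-regular dilation of \cite{Li2017}. We close by recovering two further facts from Li's papers. Neither was used above.

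\begin{remark}\label{rm.consistent}
The rules (K1) and (K2) are consistent for every $T$. To see this, let $V$ be the dilation of the representation on $\mathbb{C}$ that sends every generator to $0$. By Proposition \ref{prop.21}, the vectors $V(p)1$ form an orthonormal basis, so $V$ is the left regular representation on $\ell^2(P_\Gamma)$. Write $p=ru$ and $q=rw$, where $u,w$ have no common initial vertex. By the proof of that proposition, $V(p)^*V(q)=0$ if $uw\neq wu$. If $uw=wu$, then $V(p)^*V(q)=V(w)V(u)^*$ is a partial isometry from $\ell^2(uP_\Gamma)$ onto $\ell^2(wP_\Gamma)$, and it determines $u$ and $w$. Hence the value that the rules assign to $K(p,q)$ does not depend on the choice of $r,u,w$.
\end{remark}

\begin{remark}
Let $\Gamma$ be finite. For a clique $C$, put $N_C=\bigcap_{v\in C}N_v$, with $N_\emptyset=\Lambda$. Li \cite[Section 3]{Li2025} points out that his proof only needs $Z_T(N_C)\geq0$ for all cliques $C$. This refinement follows from Lemma \ref{lm.rec}. We show that $Z_T(W\cap N_C)\geq0$ for all $C$ by downward induction on $|W|$, starting from $W=\Lambda$. Take $v\notin W$ and let $W'=W\cup\{v\}$. If $v\notin N_C$, then $W\cap N_C=W'\cap N_C$. If $v\in N_C$, then
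\[
Z_T(W\cap N_C)=Z_T(W'\cap N_C)+T_vZ_T(W'\cap N_{C\cup\{v\}})T_v^*\geq0.
\]
The case $C=\emptyset$ is Condition \eqref{eq.main}.
\end{remark}

\end{document}
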